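# The Bujtás–Klavžar domination bound from the handshake lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bujtás and Klavžar bounded the domination number of a graph of given minimum degree by tracking a system of vertex weights through the phases of a greedy algorithm. We prove their theorem in full without vertex weights, colours or phases. The only graph-theoretic input is a count of the edges at the undominated set, in which none of the theorem's numerical parameters appears. As a by-product, we improve the bound for minimum degree eight from about $0.2732n$ to $4n/15<0.2667n$.

## 1. Introduction

Let $G=(V,E)$ be a finite simple graph with $n$ vertices, minimum degree $d$ and domination number $\gamma(G)$. Arnautov [1] and Payan [12] proved that
$$\gamma(G)\le \frac{n}{d+1}\sum_{j=1}^{d+1}\frac1j .$$
This was improved by Clark, Shekhtman, Suen and Fisher [8], and by Biró, Czabarka, Dankelmann and Székely [2]. The following theorem improved all earlier bounds for $5\le d\le 50$.

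**Theorem 1** (Bujtás and Klavžar [6]). *Let $d\ge5$, and let $G$ have $n$ vertices and minimum degree at least $d$. Let $a,s,b_1,\dots,b_d$ be positive numbers such that*

- (i) $0\le b_d-b_{d-1}\le b_{d-1}-b_{d-2}\le\dots\le b_2-b_1\le b_1$, *and* $b_d\le a$;
- (ii) $(d+2)a-(d+1)b_d\ge s$;
- (iii) $(d+1)a-db_{d-1}\ge s$;
- (iv) *for* $2\le i\le d-1$,
$$(d-i+2)a+(d-i+2)(i-1)(b_{d-i+2}-b_{d-i+1})-(d-i+1)b_{d-i}\ge s;$$
- (v) $2a+2(d-1)(b_2-b_1)\ge s$;
- (vi) $a+db_1\ge s$.

*Then $\gamma(G)\le \dfrac as\,n$.*

Longer arguments for individual degrees have since given $n/3$ for $d=5$ [3], $127n/418$ for $d=6$ [4], and $2n/7$ for $d=7$ [5]. A 2026 tabulation [10, Table 1], which goes up to degree 12, still lists Theorem 1 as the best bound from $d=8$ onwards.

The only proof of Theorem 1 that I know of is the original one. It colours the vertices white, blue and red, and gives each vertex a changing weight that depends on its colour and its number of white neighbours. It then shows that every greedy step lowers the total weight by at least $s$. This requires following the weights up to distance two from the chosen vertex. The steps fall into $d+2$ phases of five types, and the analysis splits again according to the colour of the chosen vertex.

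**What is new.** We replace that analysis by the identity
$$\sum_{u\in U}\deg u=2e(U)+e(U,V\setminus U),$$
where $e(U)$ counts the edges inside $U$ and $e(U,V\setminus U)$ counts those leaving it. Applied to the undominated set, it gives an inequality (Lemma 2) that does not involve $a$, $s$ or the $b_j$. Theorem 1 follows by taking a nonnegative combination of $d$ instances of this inequality. There is no potential function, and conditions (ii)–(vi) need no separate graph arguments. Sections 2 and 3 contain the whole proof and use no outside results. Section 4 gives the by-product.

The greedy rule, its tie-break and observation (B) below come from [6]. Stopping a greedy algorithm at each threshold and combining the resulting inequalities is a classical device; see Lovász [11].

## 2. The edge count

Write $N[v]$ for the closed neighbourhood of $v$, and put $U_1=V$. While $U_t\neq\emptyset$, choose $v_t\in V$ to maximise $|N[v_t]\cap U_t|$, breaking ties in favour of vertices of $U_t$. Set
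$$S_t=N[v_t]\cap U_t,\qquad k_t=|S_t|,\qquad U_{t+1}=U_t\setminus S_t .$$
The chosen vertices $v_1,\dots,v_m$ are distinct and dominate $G$, and the sets $S_t$ partition $V$. Thus
$$\gamma(G)\le m,\qquad k_1+\dots+k_m=n,\qquad k_1\ge\dots\ge k_m\ge1 .$$

**Lemma 2.** *If $G$ has minimum degree at least $d$, then for every integer $r\ge1$,*
$$d\sum_{t:\,k_t\le r}k_t\;\le\;2\sum_{t:\,k_t\le r}(k_t-1)^2\;+\sum_{t:\,k_t>r}(k_t-1)\min(r,k_t-2).\tag{1}$$

*Proof.* For every $t$ we have the following two facts.

- (A) At most $(k_t-1)^2$ edges of $G[U_t]$ meet $S_t$.
- (B) Each vertex of $S_t\setminus\{v_t\}$ has at most $k_t-2$ neighbours in $U_{t+1}$.

Indeed, if $v_t\in U_t$, then $G[U_t]$ has maximum degree $k_t-1$. Each of its edges that meets $S_t$ meets one of the $k_t-1$ neighbours of $v_t$, which gives (A). Each of these neighbours uses one edge on $v_t$, which gives (B). If $v_t\notin U_t$, then $G[U_t]$ has maximum degree at most $k_t-2$ by the tie-break. Both facts follow, since $k_t(k_t-2)\le(k_t-1)^2$.

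Let $p$ be the number of indices $t$ with $k_t>r$, and let $U=U_{p+1}$. The left side of (1) is $d|U|$, and
$$d|U|\le 2e(U)+e(U,V\setminus U).$$
We bound the two terms on the right.

*Edges inside $U$.* Count each such edge at the first set $S_t$ that it meets. By (A),
$$e(U)\le\sum_{t>p}(k_t-1)^2 .$$

*Edges leaving $U$.* Put $q_t=\min(r,k_t-2)$, which is nonincreasing in $t$. By the choice of $p$ and the greedy rule, no vertex has more than $r$ neighbours in $U$. The vertices $v_1,\dots,v_p$ have none. Together with (B), this shows that for $t\le p$ each vertex of $S_t$ has at most $q_t$ neighbours in $U$. These upper bounds add up to $\sum_{t\le p}k_tq_t$.

We may omit the terms belonging to $v_1,\dots,v_p$ from this sum. Each $v_t$ lies in some $S_j$ with $j\le t$, so its term is $q_j\ge q_t$. Hence
$$e(U,V\setminus U)\le\sum_{t\le p}(k_t-1)q_t .$$
This proves (1). $\square$

## 3. Proof of Theorem 1

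For a sequence $f=(f_0,f_1,\dots)$ and an integer $k\ge1$, define
$$L_k(f)=k(d+1-k)(f_k-f_{k-1})-(k-1)f_{k-2},$$
where the last term is $0$ if $k=1$. This expression is linear in $f$.

Extend $b$ by $b_0=0$ and $b_j=b_d$ for $j>d$. The hypotheses give
$$s\le ka+L_k(b)\qquad\text{for all }k\ge1.\tag{2}$$
Indeed, for $k=1,\dots,d+2$ these are exactly conditions (vi), (v), (iv), (iii), (ii), with $i=d+2-k$ in (iv). For $k\ge d+2$ the right side is $ka-(k-1)b_d$, which is nondecreasing in $k$ because $b_d\le a$.

Let $g^r$ be the sequence $g^r_j=\min(r,j)$. Substituting gives
$$L_k(g^r)=\begin{cases}dk-2(k-1)^2&\text{if }k\le r,\\ -(k-1)\min(r,k-2)&\text{if }k>r.\end{cases}$$
So (1) says precisely that $\sum_tL_{k_t}(g^r)\le0$.

By (i), the numbers $\lambda_r=2b_r-b_{r-1}-b_{r+1}$ for $1\le r\le d$ are nonnegative. Moreover $b=\sum_{r=1}^d\lambda_rg^r$, since both sides vanish at $0$ and have the same increments $b_j-b_{j-1}=\sum_{j\le r\le d}\lambda_r$. By linearity, $\sum_tL_{k_t}(b)\le0$. Summing (2) over $k=k_1,\dots,k_m$ now gives
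$$s\,\gamma(G)\le sm\le an+\sum_{t=1}^mL_{k_t}(b)\le an.\qquad\square$$

The numbers $b_j$ thus only record which multiples of the inequalities (1) to add. For example, when $d=5$ the multipliers $716,104,68,32,99$ for $r=1,\dots,5$ give the bound $\gamma(G)\le 2671n/7766$ of [6].

## 4. A by-product

This section is not needed for Theorem 1. It shows that one of the inequalities (1) can be improved while the others are kept. We finish the greedy algorithm with a maximum matching, as Goldschmidt, Hochbaum and Yu [9] did for set cover. Following Chvátal and McDiarmid [7], we estimate the matching by Shannon's theorem [13]: *the edges of a loopless multigraph of maximum degree at most $d$ can be partitioned into at most $\lfloor 3d/2\rfloor$ matchings.*

**Proposition 3.** *Theorem 1 remains true if the right side of* (v) *is lowered to $s-\varepsilon$, where $\varepsilon=(\lceil d/2\rceil-1)(2b_1-b_2)$.*

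*Proof.* Perform only the greedy steps with $k_t\ge3$, say $p$ of them, and let $U=U_{p+1}$. Every closed neighbourhood contains at most two vertices of $U$, so the edges of $G[U]$ form a matching. Discard edges leaving $U$ until every vertex of $U$ has degree exactly $d$. The remaining $d|U|-2e(U)$ edges leaving $U$ end at unchosen vertices outside $U$. There are $z=\sum_{t\le p}(k_t-1)$ such vertices, and each receives at most two of these edges. So at least $d|U|-2e(U)-z$ of them receive two.

Form a multigraph $H$ from $G[U]$ by adding, for each vertex that receives two edges, an edge between its two neighbours in $U$. Then $H$ is loopless, has maximum degree at most $d$, and has at least $d|U|-e(U)-z$ edges. Let a maximum matching of $H$ have $y$ edges and miss $x$ vertices. Then $|U|=x+2y$ and $e(U)\le y$. Shannon's theorem gives $d(x+2y)-y-z\le\lfloor3d/2\rfloor y$, that is,
$$dx-z\le-(\lceil d/2\rceil-1)\,y.\tag{3}$$

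One vertex of $G$ dominates both ends of any given edge of $H$, so $\gamma(G)\le m:=p+y+x$. Extend $k_1,\dots,k_p$ by $y$ twos and $x$ ones, obtaining a sequence of length $m$ and sum $n$. For $r\ge2$, the proof of (1) applies to this sequence, with $e(U)\le y$ replacing (A) for the appended terms. For $r=1$, the sum $\sum_tL_{k_t}(g^1)$ equals $dx-z$, which is bounded by (3).

Since $\lambda_1=2b_1-b_2$, it follows that $\sum_tL_{k_t}(b)\le-\varepsilon y$. Summing (2), with $s-\varepsilon$ in place of $s$ when $k=2$, gives $sm-\varepsilon y\le an-\varepsilon y$. $\square$

**Corollary 4.** *Every graph with $n$ vertices and minimum degree at least $8$ has $\gamma(G)\le 4n/15$.*

*Proof.* Take $d=8$, $a=800$, $s=3000$ and
$$(b_1,\dots,b_8)=(275,339,403,444,475,499,517,529).$$
The increments are $275,64,64,41,31,24,18,12$ and $b_8\le a$, so (i) holds. Also $\varepsilon=633$. For $k=1,\dots,10$, the values of $ka+L_k(b)$ are
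$$3000,\ 2496,\ 3002,\ 3003,\ 3008,\ 3012,\ 3002,\ 3003,\ 3064,\ 3239 .$$
The second is at least $s-\varepsilon=2367$, and the others are at least $s$. So Proposition 3 applies. $\square$

The best previous constant for $d=8$ that I know of is $0.273213$ [6, 10].
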